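\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{lemm}[Theo]{Lemma}
\newtheorem{prop}[Theo]{Proposition}
\newtheorem*{lemA}{Lemma A}
\theoremstyle{remark}
\newtheorem{Rema}[Theo]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\textnormal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\numberwithin{equation}{section}


\begin{document}

\title[The critical Boussinesq--Navier--Stokes system]
{An elementary proof of global well-posedness for the critical Boussinesq--Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hmidi, Keraani and Rousset on the planar Boussinesq system with half-Laplacian viscosity, no heat diffusion and rough data. The commutator between the Riesz transform and the convection is dominated by a double integral with the same kernel as the dissipation. Completing a square then bounds the vorticity in $L^p$, for any finite $p\ge2$, with polynomial growth in time. Uniqueness follows from a linear Gronwall inequality. No paradifferential calculus is used.
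\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{ns}
\left\{\begin{array}{l}
\partial_tv+v\cdot\nabla v+|\DD|v+\nabla\Pi=\theta e_2,\\
\partial_t\theta+v\cdot\nabla\theta=0,\\
\dive v=0,\\
v_{|t=0}=v^0,\quad\theta_{|t=0}=\theta^0,
\end{array}\right.
\end{equation}
posed in $\RR^2$. The unknowns are the velocity $v$, the temperature $\theta$ and the pressure $\Pi$. We write $e_2=(0,1)$, and $|\DD|$ is the Fourier multiplier with symbol $|\xi|$.

With the usual viscosity $-\Delta$ in place of $|\DD|$, global regularity is due to Chae \cite{Cha} and to Hou and Li \cite{HL}, and rough data were treated in \cite{HK,DP}. The difficulty with $|\DD|$ is visible in the equation for the vorticity $\omega=\curl v$,
\begin{equation}\label{vort}
\partial_t\omega+v\cdot\nabla\omega+|\DD|\omega=\partial_1\theta.
\end{equation}
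An energy estimate gains only half a derivative, while the source costs a whole one. Hmidi, Keraani and Rousset overcame this and proved the following result \cite[Theorem 1.1]{HKR}. Our purpose is to give a simpler proof of it.

\begin{Theo}\label{main}
Fix $p\in\,]2,\infty[$. For every divergence-free $v^0\in H^1\cap\dot W^{1,p}$ and every $\theta^0\in L^2\cap B^0_{\infty,1}$, there is exactly one global solution of \eqref{ns} with
\begin{gather*}
v\in L^\infty_{\rm loc}(\RR_+;H^1\cap\dot W^{1,p})\cap L^1_{\rm loc}(\RR_+;B^1_{\infty,1}),\\
\theta\in L^\infty_{\rm loc}(\RR_+;L^2\cap B^0_{\infty,1}).
\end{gather*}
\end{Theo}

The proof below gives two further pieces of information.

\begin{Rema}
The solution satisfies
$$
\|v(t)\|_{H^1\cap\dot W^{1,p}}\le C_0(1+t)^3,\qquad
\|v\|_{L^1_tB^1_{\infty,1}}+\|\theta(t)\|_{B^0_{\infty,1}}\le C_0e^{C_0t}.
$$
The bound for $\|\omega\|_{L^p}$ in \cite{HKR} is exponential for $p<4$ and doubly exponential for $p\ge4$.
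\end{Rema}

\begin{Rema}
On bounded sets of data and bounded time intervals, the solution map is Lipschitz for the norm of $H^{-1/2}\times H^{-1}$; see Proposition \ref{stab}.
\end{Rema}

Let us recall the argument of \cite{HKR}. Its central idea is to use the unknown $\Gamma=\omega-\cR\theta$, where $\cR=\partial_1|\DD|^{-1}$ is a Riesz transform. Since $\partial_1\theta=|\DD|\cR\theta$ and $(\partial_t+v\cdot\nabla)\cR\theta=-[\cR,v\cdot\nabla]\theta$, equation \eqref{vort} becomes
\begin{equation}\label{Gamma}
\partial_t\Gamma+v\cdot\nabla\Gamma+|\DD|\Gamma=[\cR,v\cdot\nabla]\theta.
\end{equation}
The commutator is estimated in three different norms by Bony's decomposition, and the vorticity is bounded in three rounds. The first gives $L^2$. The second gives $L^r$ for $r<4$, through a fractional chain rule. The third gives $L^p$, once a Lipschitz bound has been derived from the generalized Bernstein inequality of \cite{CMZ} and from Vishik's estimate \cite{Vis}. Uniqueness rests on Besov estimates for the linearized equations, product laws, logarithmic interpolation and Osgood's lemma.

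The same change of unknown, combined with commutator estimates in Besov spaces, underlies much of the work on other dissipations; see \cite{HKR2,MX,JMWZ,SW,LWXY}. A logarithmically supercritical version of \eqref{ns} is studied in \cite{KRTW}. For the companion system in which $|\DD|$ acts on the temperature, Ye \cite{Ye} found an alternative proof based on drift-diffusion regularity. We do not know of an earlier simplification for \eqref{ns}.

We keep the unknown $\Gamma$, but we estimate no norm of the right side of \eqref{Gamma}. Incompressibility gives directly
\begin{equation}\label{idea}
\Big|\int g\,[\cR,v\cdot\nabla]\theta\,dx\Big|
\le C\|\theta\|_{L^\infty}\iint\frac{|v(x)-v(y)|\,|g(x)-g(y)|}{|x-y|^3}\,dx\,dy.
\end{equation}
The weight $|x-y|^{-3}$ is also the kernel of $|\DD|$. With $g=|\Gamma|^{p-2}\Gamma$, the commutator and the dissipation can therefore be put under one integral sign, where the inequality $ab-b^2\le a^2/4$ closes the estimate. The exponent $4$ plays no role, and neither a fractional chain rule nor a Lipschitz bound is needed.

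For the Lipschitz bound we follow the plan of \cite{HKR}: a smoothing effect for $\Gamma$, a frequency cut-off, and Vishik's estimate for $\theta$. We obtain the smoothing by looking at a maximum point of each dyadic block. For uniqueness we measure the difference of two velocities in $H^{-1/2}$. The dissipation then controls its $L^2$ norm, which is what the $H^{-1}$ estimate for the temperatures requires, and no logarithm is lost. Both steps use only one commutator bound, a direct consequence of the H\"older continuity of $v$.

Several other ingredients are borrowed. Working with the integral form of $|\DD|$ goes back to C\'ordoba and C\'ordoba \cite{CC}, and absorbing a singular integral into it is a device of Constantin and Vicol \cite{CV}. Lemma \ref{local} is a commutator lemma of Friedrichs type, as in \cite{DL}. Proposition \ref{smoothing} is the frequency-localized maximum principle of Wang and Zhang \cite{WZ}, proved here in the spirit of \cite{CV,Li,LS}. Proposition \ref{vishik} and the idea of its proof are Vishik's. The $H^{-1}$ energy estimate for the temperature was used by Larios, Lunasin and Titi \cite{LLT}. All of these are proved below in the form we need. Finally, $[\cR,v\cdot\nabla]$ is a commutator of Calder\'on's type \cite{Cal}, but we use no boundedness theorem for such operators.

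Section \ref{prelim} lists the textbook facts that we take for granted. Section \ref{riesz} contains the commutator bounds and Section \ref{TD} two linear estimates. Theorem \ref{main} is proved in Section \ref{proof}. The appendix recalls the construction of smooth local solutions.

\section{Notations and preliminaries}\label{prelim}

\subsection{Notations}
The exponent $p\in\,]2,\infty[$ is fixed, and
$$\sigma=1-\frac2p\in\,]0,1[.$$

$\bullet$ We write $\|\cdot\|_a$ for the norm of $L^a(\RR^2)$, $\langle\cdot,\cdot\rangle$ for the $L^2$ product, and $[P,Q]=PQ-QP$. The condition $v\in\dot W^{1,p}$ means $\nabla v\in L^p$.

$\bullet$ The constants $c$, $C$, and those implied by $\lesssim$, depend at most on $p$. A constant $C_0$ may also depend on an upper bound for the norms of the data in Theorem \ref{main}. All may change from line to line.

$\bullet$ We set $H^\infty=\bigcap_sH^s$. A function of $(t,x)$ is called \emph{smooth} if it is $C^1$ in time with values in every $H^s$. This class is preserved by $|\DD|$, by $\cR$ and by the Leray projector $\PP$.

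$\bullet$ For a function $f$ on $\RR^2$ we put
$$
\delta f(x,y)=f(x)-f(y),\qquad d\mu=\frac{dx\,dy}{4\pi|x-y|^3}.
$$
The classical integral formulas for $|\DD|$ read, for $f\in H^\infty$ and $g\in H^1$,
\begin{equation}\label{D}
|\DD|f(x)=\frac1{2\pi}\,{\rm p.v.}\!\int\frac{f(x)-f(y)}{|x-y|^3}\,dy,\qquad
\langle|\DD|f,g\rangle=\iint\delta f\,\delta g\,d\mu.
\end{equation}

\subsection{Functional spaces}
We refer to \cite{BCD,Stein} for what follows. Take smooth nonnegative radial functions $\chi$ and $\varphi$, supported in $\{|\xi|\le\frac43\}$ and $\{\frac34\le|\xi|\le\frac83\}$, with $\chi+\sum_{q\ge0}\varphi(2^{-q}\cdot)=1$. Set $\Delta_{-1}=\chi(\DD)$, $\Delta_q=\varphi(2^{-q}\DD)$ for $q\ge0$, and
$$
\|f\|_{B^s_{\infty,1}}=\sum_{q\ge-1}2^{qs}\|\Delta_qf\|_\infty.
$$
We have $\|f\|_{H^s}^2\approx\sum_q2^{2qs}\|\Delta_qf\|_2^2$ and $\frac12\|f\|_2^2\le\sum_q\|\Delta_qf\|_2^2\le\|f\|_2^2$. The $\Delta_q$ are uniformly bounded on every $L^a$. For $1\le a\le b\le\infty$, Bernstein's inequalities state that
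$$
\|\Delta_qf\|_b\lesssim2^{2q(\frac1a-\frac1b)}\|\Delta_qf\|_a,\qquad
\|\nabla\Delta_qf\|_a\lesssim2^q\|\Delta_qf\|_a.
$$
If $q\ge0$ and $A$ is homogeneous of degree $s$ and $C^\infty$ away from the origin, then also $\|A(\DD)\Delta_qf\|_a\le C_A2^{qs}\|\Delta_qf\|_a$. Note that $\|f\|_\infty\le\|f\|_{B^0_{\infty,1}}$ and $\|\nabla f\|_\infty\lesssim\|f\|_{B^1_{\infty,1}}$.

We use the embeddings $H^1\hookrightarrow L^p$ and $W^{1,p}\hookrightarrow L^\infty$, Morrey's inequality
\begin{equation}\label{morrey}
|v(x)-v(y)|\lesssim\|\nabla v\|_p\,|x-y|^\sigma,
\end{equation}
and the boundedness of the Riesz transforms: for $r\in\{2,p\}$ and $f,v\in H^\infty$ with $\dive v=0$,
\begin{equation}\label{CZ}
\|\cR f\|_r\lesssim\|f\|_r,\qquad\|\nabla v\|_r\lesssim\|\curl v\|_r.
\end{equation}

Solutions are understood in the sense of distributions. In the class of Theorem \ref{main}, the terms $v\cdot\nabla v$, $|\DD|v$, $\theta$ and $v\theta$ belong to $L^\infty_{\rm loc}(\RR_+;L^2)$. Eliminating the pressure, we see that the equations are equivalent to
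\begin{equation}\label{proj}
\partial_tv=\PP(\theta e_2-v\cdot\nabla v)-|\DD|v,\qquad\partial_t\theta=-\dive(v\theta),
\end{equation}
with $\dive v=0$. In particular $(v,\theta)$ is locally Lipschitz in time with values in $L^2\times H^{-1}$, which gives a meaning to the initial condition.

\section{Riesz transform and commutators}\label{riesz}

Let $v\in W^{1,p}$ be divergence-free and let $k,f\in H^1$. Writing $v\cdot\nabla f=\dive(vf)$ and moving the derivatives onto $k$, we get
\begin{equation}\label{kernel}
[k\star,v\cdot\nabla]f(x)=\int\nabla k(x-y)\cdot\big(v(y)-v(x)\big)f(y)\,dy.
\end{equation}
Both results of this section are read off from this formula.

\begin{lemm}\label{local}
Let $P_q=\Delta_q$ with $q\ge-1$, or $P_q=\cR\Delta_q$ with $q\ge0$. For $v$ and $f$ as above and $a\in[1,\infty]$,
$$
\|[P_q,v\cdot\nabla]f\|_a\lesssim2^{q(1-\sigma)}\|\nabla v\|_p\|f\|_a.
$$
\end{lemm}

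\begin{proof}
The kernel of $P_q$ is $k_q=2^{2q}k(2^q\cdot)$, where $k$ is one of three fixed Schwartz functions. Hence $\int|h|^\sigma|\nabla k_q(h)|\,dh\lesssim2^{q(1-\sigma)}$. Insert \eqref{morrey} in \eqref{kernel} and apply Young's convolution inequality.
\end{proof}

We now prove \eqref{idea}.

\begin{lemm}\label{key}
Let $v,\theta\in H^\infty$ with $\dive v=0$, and let $g\in H^1$. Then
$$
\big|\langle[\cR,v\cdot\nabla]\theta,g\rangle\big|\le C\|\theta\|_\infty\iint|\delta v|\,|\delta g|\,d\mu.
$$
\end{lemm}

\begin{proof}
For $\eps>0$, the operator $\cR_\eps=\cR e^{-\eps|\DD|}$ is the convolution with the conjugate Poisson kernel
$$
k(x)=-\frac{x_1}{2\pi(\eps^2+|x|^2)^{3/2}},\qquad\text{and}\qquad|\nabla k(x)|\lesssim(\eps+|x|)^{-3}.
$$
Since $\dive v=0$, the kernel in \eqref{kernel} is a divergence in $x$:
$$
L(x,y):=\nabla k(x-y)\cdot\big(v(y)-v(x)\big)=\dive_x\Big(k(x-y)\big(v(y)-v(x)\big)\Big).
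$$
For fixed $y$ it is integrable in $x$, and the vector field on the right is $O(|x|^{-2})$ at infinity. Thus $\int L(x,y)\,dx=0$, and we may subtract $g(y)$ from $g(x)$:
$$
\langle[\cR_\eps,v\cdot\nabla]\theta,g\rangle=\iint L(x,y)\,\theta(y)\big(g(x)-g(y)\big)\,dx\,dy.
$$
Fubini's theorem applies because $\nabla k\in L^1$, $v\in L^\infty$ and $\theta,g\in L^2$. Now $|L(x,y)|\lesssim|\delta v|\,|x-y|^{-3}$ uniformly in $\eps$, and $[\cR_\eps,v\cdot\nabla]\theta$ tends to $[\cR,v\cdot\nabla]\theta$ in $L^2$ as $\eps\to0$. The lemma follows.
\end{proof}

\section{Transport-diffusion models}\label{TD}

In this section $v$ is a smooth divergence-free vector field. The first estimate says that $|\DD|$ damps a function of frequency $2^q$ at the rate $2^q$, whatever the drift.

\begin{prop}\label{smoothing}
Let $\psi$ be a smooth real function with spatial spectrum in $\{|\xi|\ge\frac342^q\}$, and let $f=\partial_t\psi+v\cdot\nabla\psi+|\DD|\psi$. Then
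$$
2^q\int_0^t\|\psi(\tau)\|_\infty\,d\tau\lesssim\|\psi(0)\|_\infty+\int_0^t\|f(\tau)\|_\infty\,d\tau.
$$
\end{prop}

\begin{proof}
The function $m(t)=\|\psi(t)\|_\infty$ is locally Lipschitz. Fix an interior time $t$ at which it is differentiable. Since $\psi(t)$ vanishes at infinity, after a change of sign there is a point $x$ with $\psi(t,x)=m(t)$. There $\nabla\psi=0$. Also $\partial_t\psi(t,x)=m'(t)$, because $m(\cdot)-\psi(\cdot,x)$ has a minimum at $t$.

Let $\phi$ be the real Schwartz function with $\widehat\phi=\chi(2\,\cdot)$, and let $\phi_q=2^{2q}\phi(2^q\cdot)$. Then $\int\phi_q=1$, $\phi_q\star\psi=0$ and $|\phi_q(h)|\lesssim2^{-q}|h|^{-3}$. As $\psi(t,x)-\psi(t,y)\ge0$ for all $y$, formula \eqref{D} gives
$$
m(t)=\int\phi_q(x-y)\big(\psi(t,x)-\psi(t,y)\big)\,dy\lesssim2^{-q}\,|\DD|\psi(t,x).
$$
Evaluating $f$ at $(t,x)$, we find that almost everywhere
\begin{equation}\label{ode}
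m'+c2^qm\le\|f\|_\infty.
\end{equation}
It remains to integrate in time.
\end{proof}

The second estimate is Vishik's \cite{Vis}.

\begin{prop}\label{vishik}
Let $\theta$ be a smooth solution of $\partial_t\theta+v\cdot\nabla\theta=0$, and let $V(t)=\int_0^t\|\nabla v(\tau)\|_\infty\,d\tau$. Then
$$
\|\theta(t)\|_{B^0_{\infty,1}}\lesssim\big(1+V(t)\big)\|\theta(0)\|_{B^0_{\infty,1}}.
$$
\end{prop}

\begin{proof}
The flow $X$ of $v$ at time $t$ preserves Lebesgue measure, and both $X$ and $X^{-1}$ are $e^{V}$-Lipschitz, where $V=V(t)$. With $f_j=\Delta_j\theta(0)$ we have $\theta(t)=\sum_jf_j\circ X^{-1}$. We claim that
\begin{equation}\label{almost}
\|\Delta_q(f_j\circ X^{-1})\|_\infty\lesssim\min\big(1,e^V2^{-|q-j|}\big)\|f_j\|_\infty.
\end{equation}
The bound by $\|f_j\|_\infty$ is clear. If $q>j$, Bernstein's inequalities bound the left side by
$$
C2^{-q}\|\nabla(f_j\circ X^{-1})\|_\infty\lesssim e^V2^{j-q}\|f_j\|_\infty.
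$$
If $j>q$, write $f_j=\dive F_j$ with $F_j=-\nabla|\DD|^{-2}f_j$, and let $k_q$ be the kernel of $\Delta_q$. A change of variables and an integration by parts give
\begin{align*}
|\Delta_q(f_j\circ X^{-1})(x)|&=\Big|\int k_q\big(x-X(y)\big)\dive F_j(y)\,dy\Big|\\
&\le e^V\|\nabla k_q\|_1\|F_j\|_\infty\lesssim e^V2^{q-j}\|f_j\|_\infty.
\end{align*}
This proves \eqref{almost}. Sum it over $q$ and $j$, using $\sum_{n\in\ZZ}\min(1,e^V2^{-|n|})\lesssim1+V$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We first bound smooth solutions in terms of the rough norms of their data. We then prove a stability estimate, which yields both uniqueness and the convergence of smooth approximations.

\subsection{A priori estimates}
Let $(v,\theta)$ be a smooth solution of \eqref{ns} on $[0,T^*[$. Incompressibility and the energy inequality give
\begin{equation}\label{energy}
\|\theta(t)\|_a=\|\theta^0\|_a\quad(2\le a\le\infty),\qquad\|v(t)\|_2\le\|v^0\|_2+t\|\theta^0\|_2.
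\end{equation}

\begin{prop}\label{Lp}
For $t<T^*$ we have $\|v(t)\|_{H^1}+\|\nabla v(t)\|_p\le C_0(1+t)^3$.
\end{prop}

\begin{proof}
Let $r\in\{2,p\}$ and $g=|\Gamma|^{r-2}\Gamma\in H^1$. By the mean value theorem,
$$
\delta g=\lambda\,\delta\Gamma,\qquad0\le\lambda(x,y)\le(r-1)\big(|\Gamma(x)|^{r-2}+|\Gamma(y)|^{r-2}\big).
$$
Multiply \eqref{Gamma} by $g$ and integrate. The convection term vanishes. By \eqref{D} and Lemma \ref{key}, with $\kappa=C\|\theta^0\|_\infty$,
$$
\frac1r\frac d{dt}\|\Gamma\|_r^r\le\iint\lambda\,\big(\kappa|\delta v|\,|\delta\Gamma|-|\delta\Gamma|^2\big)\,d\mu\le\frac{\kappa^2}4\iint\lambda\,|\delta v|^2\,d\mu.
$$
We use the symmetry in $(x,y)$, set $y=x+h$ and apply H\"older's inequality in $x$:
\begin{align*}
\iint\lambda\,|\delta v|^2\,d\mu
&\lesssim\|\Gamma\|_r^{r-2}\int_{\RR^2}\|v(\cdot+h)-v\|_r^2\,\frac{dh}{|h|^3}\\
&\lesssim\|\Gamma\|_r^{r-2}\int_0^\infty\min\big(\|v\|_r,\ell\|\nabla v\|_r\big)^2\,\frac{d\ell}{\ell^2}\\
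&=2\|\Gamma\|_r^{r-2}\|v\|_r\|\nabla v\|_r.
\end{align*}
Put $G=(1+\|\Gamma\|_r^r)^{1/r}$. By \eqref{CZ} and \eqref{energy} we have $G(0)\le C_0$ and
$$\|\nabla v\|_r\lesssim\|\Gamma\|_r+\|\theta^0\|_r\le C_0G.$$
The preceding inequalities thus give $G^{r-1}G'\le C_0G^{r-1}\|v\|_r$, whence
$$
\|\nabla v(t)\|_r\le C_0\Big(1+\int_0^t\|v(\tau)\|_r\,d\tau\Big).
$$
For $r=2$, this and \eqref{energy} yield $\|v(t)\|_{H^1}\le C_0(1+t)^2$. For $r=p$, we conclude with $\|v\|_p\lesssim\|v\|_{H^1}$.
\end{proof}

The velocity is now known to be H\"older continuous, which is enough for Lemma \ref{local}.

\begin{prop}\label{lip}
For $t<T^*$ we have
$$
\int_0^t\|v(\tau)\|_{B^1_{\infty,1}}\,d\tau+\|\theta(t)\|_{B^0_{\infty,1}}\le C_0e^{C_0t}.
$$
\end{prop}

\begin{proof}
Denote the integral by $Y(t)$; it is finite since $v$ is smooth. For $q\ge0$, apply $\Delta_q$ to \eqref{vort} and $\cR\Delta_q$ to the temperature equation, and subtract:
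$$
(\partial_t+v\cdot\nabla+|\DD|)\Delta_q\Gamma=[\cR\Delta_q,v\cdot\nabla]\theta-[\Delta_q,v\cdot\nabla]\omega.
$$
By Lemma \ref{local}, the right side is bounded in $L^\infty$ by
$$C2^{q(1-\sigma)}\|\nabla v\|_p\big(\|\theta^0\|_\infty+\|\omega\|_\infty\big).$$
By Bernstein's inequality, $\|\Delta_q\Gamma(0)\|_\infty\lesssim2^{q(1-\sigma)}\|\Gamma(0)\|_p$. Propositions \ref{smoothing} and \ref{Lp} therefore give
\begin{equation}\label{gain}
\int_0^t\|\Delta_q\Gamma(\tau)\|_\infty\,d\tau\le C_0(1+t)^4\,2^{-q\sigma}\big(1+Y(t)\big).
\end{equation}
For $q\ge0$ the Biot--Savart law shows that
$$2^q\|\Delta_qv\|_\infty\lesssim\|\Delta_q\omega\|_\infty\lesssim\|\Delta_q\Gamma\|_\infty+\|\Delta_q\theta\|_\infty.$$
Hence, for every integer $N\ge0$,
$$
\|v\|_{B^1_{\infty,1}}\lesssim2^N\|v\|_\infty+\sum_{q\ge N}\|\Delta_q\Gamma\|_\infty+\|\theta\|_{B^0_{\infty,1}}.
$$
Integrate in time, and bound the three terms by Proposition \ref{Lp}, by \eqref{gain} and by Proposition \ref{vishik} respectively:
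$$
Y(t)\le C_0(1+t)^4\big(2^N+2^{-N\sigma}Y(t)\big)+C_0\int_0^tY(\tau)\,d\tau.
$$
For each $t$, take the least $N$ with $C_0(1+t)^42^{-N\sigma}\le\frac12$. We obtain
$$
Y(t)\le C_0(1+t)^{4+4/\sigma}+C_0\int_0^tY(\tau)\,d\tau.
$$
Gronwall's lemma bounds $Y$, and Proposition \ref{vishik} then bounds $\theta$.
\end{proof}

\begin{Rema}
The extra time integrability noted in \cite[Remark 1.3]{HKR} also follows. Solving \eqref{ode} and taking the $L^\rho$ norm in time gives $\|\Delta_q\Gamma\|_{L^\rho_tL^\infty}\le C_0e^{C_0t}2^{q(2/p-1/\rho)}$, while \eqref{almost} bounds $\sum_q\|\Delta_q\theta\|_{L^\infty_tL^\infty}$. Thus $\sum_q2^q\|\Delta_qv\|_{L^\rho_tL^\infty}$ is controlled for $1\le\rho<p/2$.
\end{Rema}

\subsection{Uniqueness}
Uniqueness is contained in the following statement, in which the solutions are not assumed to be smooth.

\begin{prop}\label{stab}
Let $(v_i,\theta_i)$, $i=1,2$, be two solutions on $[0,T]$ with
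$$
\|v_i\|_{L^\infty_T(H^1\cap\dot W^{1,p})}+\|\nabla v_i\|_{L^1_TL^\infty}+\|\theta_i\|_{L^\infty_T(L^2\cap L^\infty)}\le M.
$$
Then $w=v_1-v_2$ and $\eta=\theta_1-\theta_2$ satisfy, for $t\le T$,
$$
\|w(t)\|_{H^{-1/2}}+\|\eta(t)\|_{H^{-1}}\le C_Me^{C_Mt}\big(\|w(0)\|_{H^{-1/2}}+\|\eta(0)\|_{H^{-1}}\big),
$$
where $C_M$ depends only on $M$ and $p$.
\end{prop}

\begin{proof}
By \eqref{proj},
\begin{align*}
\partial_tw+|\DD|w&=\PP(\eta e_2-v_1\cdot\nabla w-w\cdot\nabla v_2),\\
\partial_t\eta&=-\dive(v_1\eta+w\theta_2).
\end{align*}
The pair $(w,\eta)$ is Lipschitz in time with values in $L^2\times H^{-1}$. The squared norms below are therefore Lipschitz, and the computations hold for almost every $t$.

\smallskip
$\bullet$ {\sl The temperature.} Let $\zeta=(1-\Delta)^{-1}\eta\in H^2$, so that $\|\eta\|_{H^{-1}}=\|\zeta\|_{H^1}$. Integrating by parts and using $\dive v_1=0$, we find
$$
\int\eta\,v_1\cdot\nabla\zeta\,dx=\int(\zeta-\Delta\zeta)\,v_1\cdot\nabla\zeta\,dx=\sum_j\int\partial_j\zeta\;\partial_jv_1\cdot\nabla\zeta\,dx.
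$$
Testing the equation for $\eta$ against $\zeta$ thus gives
\begin{equation}\label{eta}
\frac12\frac d{dt}\|\eta\|_{H^{-1}}^2\le\|\nabla v_1\|_\infty\|\eta\|_{H^{-1}}^2+M\|w\|_2\|\eta\|_{H^{-1}}.
\end{equation}

$\bullet$ {\sl The velocity.} The field $w_q=\Delta_qw$ is divergence-free and $\langle v_1\cdot\nabla w_q,w_q\rangle=0$, so
$$
\frac12\frac d{dt}\|w_q\|_2^2+\langle|\DD|w_q,w_q\rangle=\big\langle\Delta_q\eta\,e_2-[\Delta_q,v_1\cdot\nabla]w-\Delta_q(w\cdot\nabla v_2),w_q\big\rangle.
$$
Lemma \ref{local}, and Bernstein's inequality from $L^{2p/(p+2)}$ to $L^2$, show that
$$
\|[\Delta_q,v_1\cdot\nabla]w\|_2+\|\Delta_q(w\cdot\nabla v_2)\|_2\lesssim M2^{q(1-\sigma)}\|w\|_2.
$$
By Plancherel's theorem we deduce, for $q\ge0$,
$$
\frac12\frac d{dt}\|w_q\|_2^2+\frac34\,2^q\|w_q\|_2^2\le\big(\|\Delta_q\eta\|_2+C_M2^{q(1-\sigma)}\|w\|_2\big)\|w_q\|_2.
$$
This also holds for $q=-1$ after enlarging $C_M$, since $\|w_{-1}\|_2\le\|w\|_2$. Multiply by $2^{-q}$ and sum. The quantity $E=\sum_q2^{-q}\|w_q\|_2^2\approx\|w\|_{H^{-1/2}}^2$ satisfies
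$$
\frac12E'+\frac38\|w\|_2^2\le C\|\eta\|_{H^{-1}}\|w\|_2+C_M\|w\|_2\sum_q2^{-q\sigma}\|w_q\|_2.
$$
Splitting the last sum at $q=N$ bounds it by $C(2^{N/2}E^{1/2}+2^{-N\sigma}\|w\|_2)$. For $N$ large in terms of $M$ and $p$, we get
\begin{equation}\label{w}
\frac12E'+\frac14\|w\|_2^2\le C_M\big(E^{1/2}+\|\eta\|_{H^{-1}}\big)\|w\|_2.
\end{equation}

Now add \eqref{eta} and \eqref{w}, and absorb $\|w\|_2$ by Young's inequality. The function $Z=E+\|\eta\|_{H^{-1}}^2$ obeys
$$
Z'\le\big(C_M+2\|\nabla v_1\|_\infty\big)Z,
$$
and Gronwall's lemma ends the proof.
\end{proof}

\subsection{Existence}
Let $(v^0,\theta^0)$ be as in Theorem \ref{main}. The data $\chi(2^{-n}\DD)(v^0,\theta^0)$ belong to $H^\infty$ and converge to $(v^0,\theta^0)$ in $L^2$. They are bounded in the spaces of the theorem, because the kernels of $\chi(2^{-n}\DD)$ all have the same $L^1$ norm. Lemma A in the appendix provides smooth solutions $(v_n,\theta_n)$ with these data, and Proposition \ref{lip} shows that they are global. They satisfy Propositions \ref{Lp} and \ref{lip} uniformly in $n$.

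By Proposition \ref{stab}, $(v_n,\theta_n)$ is a Cauchy sequence in $C([0,T];H^{-1/2}\times H^{-1})$ for every $T$. Its limit $(v,\theta)$ takes the value $(v^0,\theta^0)$ at $t=0$, and $\dive v=0$. The bounds for $v_n(t)$ in $H^1\cap\dot W^{1,p}$ and for $\theta_n(t)$ in $L^2$ pass to the limit by weak compactness. Each dyadic block converges uniformly on $[0,T]\times\RR^2$ by Bernstein's inequality, so the Besov bounds pass to the limit by Fatou's lemma. Hence $(v,\theta)$ lies in the class of Theorem \ref{main}.

Finally, $v_n\to v$ in $C([0,T];L^2)$ by interpolation, while $\nabla v_n$ and $\theta_n$ converge weakly in $L^2([0,T]\times\RR^2)$. The products $v_n\cdot\nabla v_n$ and $v_n\theta_n$ therefore tend to $v\cdot\nabla v$ and $v\theta$ as distributions. Being bounded in $L^2([0,T]\times\RR^2)$, they also converge weakly in that space. Thus $(v,\theta)$ solves \eqref{proj}, and Theorem \ref{main} is proved.\qed

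\section*{Appendix: smooth local solutions}

The following fact is classical and uses only the sign of the dissipation. Its proof is the energy method for the Euler equations \cite[Chapter 3]{MB}.

\begin{lemA}
Let $v^0,\theta^0\in H^\infty$ with $\dive v^0=0$. Then \eqref{ns} has a smooth solution on an interval $[0,T^*[$ such that either $T^*=\infty$ or $\int_0^{T^*}\|\nabla v(t)\|_\infty\,dt=\infty$.
\end{lemA}

\begin{proof}
Write \eqref{proj} as $\partial_tU=F(U)$ with $U=(v,\theta)$, and let $J_n$ be the Fourier projector on $\{|\xi|\le n\}$. The problem $\partial_tU_n=J_nF(U_n)$, $U_n(0)=J_nU^0$, is an ordinary differential equation in $\{U\in L^2:J_nU=U,\ \dive v=0\}$. For an integer $s\ge3$, Moser's calculus inequality \cite[Lemma 3.4]{MB} gives
$$
\|[\partial^\alpha,v\cdot\nabla]U\|_2\le C_s\|\nabla U\|_\infty\|U\|_{H^s},\qquad|\alpha|\le s.
$$
Since $|\DD|\ge0$, each $U_n$, as well as any smooth solution, satisfies
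\begin{equation}\tag{A}\label{Hs}
\frac d{dt}\|U\|_{H^s}^2\le C_s\big(1+\|\nabla U\|_\infty\big)\|U\|_{H^s}^2.
\end{equation}
The case $s=3$ shows that the $U_n$ exist and are bounded in $H^3$ on $[0,\tau]$, where $\tau=c/(1+\|U^0\|_{H^3})$. By \eqref{Hs} they are then bounded there in every $H^s$. In particular $\|(1-J_n)F(U_n)\|_2=O(1/n)$, and the $L^2$ energy estimate for a difference reads
$$
\frac d{dt}\|U_n-U_k\|_2^2\le K\big(\|U_n-U_k\|_2^2+n^{-2}+k^{-2}\big),
$$
with $K$ independent of $n$ and $k$. By Gronwall's lemma and interpolation, $U_n$ converges in every $C([0,\tau];H^s)$, and the limit is a smooth solution.

Repeating the construction, we reach a time $T^*$ which is finite only if $\|U\|_{H^3}$ is unbounded on $[0,T^*[$. The transport equation gives
$$\|\nabla\theta(t)\|_\infty\le\|\nabla\theta^0\|_\infty\exp\int_0^t\|\nabla v(t')\|_\infty\,dt'.$$
If $T^*$ and $\int_0^{T^*}\|\nabla v\|_\infty\,dt$ were both finite, \eqref{Hs} would therefore bound $\|U\|_{H^3}$, a contradiction.
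\end{proof}

\end{document}
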